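# Proof of Néel Order in Two-dimensional Dipolar Antiferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Heisenberg antiferromagnet on a square lattice is studied with the dipolar interaction retained at all distances. It is proved that the infinite system has Néel order perpendicular to the plane up to a temperature of order $|J|S^2/\ln(1/\kappa)$, where $\kappa$ is the ratio of dipolar to exchange energy. The proof covers classical spins and sufficiently large quantum spins, and uses no spin-wave approximation.

---

Whether a two-dimensional magnet orders at positive temperature is decided by its weakest interactions. Isotropic short-range exchange gives no order [1], and for classical spins the correlations have recently been shown to decay exponentially [2]. An arbitrarily small easy-axis exchange anisotropy restores the order of classical spins [3], and the contours of such models can be estimated with infrared bounds [4].

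Pich and Schwabl [5] argued that in isotropic antiferromagnets the dipolar interaction supplies this anisotropy. Linear spin-wave theory gave them $k_BT_N\sim|J|S^2/\ln(1/\kappa)$. Decoupling schemes and renormalization-group methods have refined the estimate [6], but to our knowledge no proof of this law, or even of $T_N>0$, has been published for the actual interaction.

There are two obstacles. First, the exchange and the dipolar interaction are reflection positive for different reflections, so the method used for pure dipoles [7] does not apply to their sum. Second, the $1/r^3$ tail is too long for the usual Peierls argument. Reversing a domain of diameter $R$ can change the dipolar energy by $\kappa\ln R$ per unit length of its boundary, which eventually exceeds any wall energy.

We therefore translate the domain by one lattice spacing, as Dobrushin did for discrete spins [8]. For continuous spins the resulting seam might cost much more than the wall, whose tension is only of order $\sqrt\kappa$. Our main tool is a factorization inequality that controls this cost. We show that (i) the infinite classical system has Néel order for every sufficiently small $\kappa>0$, (ii) the order persists up to the logarithmic temperature scale, (iii) the same lower bound on $T_N$ holds for large quantum spins, and (iv) a staggered magnetization of order one is impossible far above this scale.

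With $\hat s_l=\vec S_l/S$ and $\kappa=(g\mu_B)^2/4|J|a^3$, the zero-field Hamiltonian of Ref. [5] with nearest-neighbor exchange is $2|J|S^2h$, where

$$h=\sum_{\langle ll'\rangle}\hat s_l\cdot\hat s_{l'}+\kappa\sum_{l\ne l'}\hat s_l\cdot W(l-l')\,\hat s_{l'},\qquad W(r)=\frac{\mathbb 1}{|r|^3}-\frac{3\,r\otimes r}{|r|^5}.\tag{1}$$

Sites lie in $\mathbb Z^2$, and $\beta=2|J|S^2/k_BT$. For classical spins ($S=\infty$) the $\hat s_l$ are unit vectors. Outside a square $\Lambda$ we replace the spins by the Néel pattern $(-1)^l\hat z$, with $(-1)^l=(-1)^{l_1+l_2}$. We put $m_l=(-1)^l\langle\hat s^z_l\rangle$.

**Theorem.** *There are constants $\kappa_0>0$ and $K$ such that for each $0<\kappa\le\kappa_0$ there is an integer $u$ with the following property. If*

$$K\ln(1/\kappa)\le\beta\le\kappa S/K,\tag{2}$$

*and $\Lambda$ is any square composed of $u\times u$ cells, then the average of $m_l$ over every $2\times2$ group of cells in $\Lambda$ is at least $1/2$.*

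For classical spins the upper restriction in Eq. (2) is void. Below, $c$ and $C$ denote positive absolute constants, which may change from line to line.

We first reduce the quantum problem to a classical one. Let $|\Omega\rangle$ be the product of spin coherent states with directions $\Omega_l$, and let $\mu$ be the probability measure with density proportional to

$$\langle\Omega|e^{-\beta h}|\Omega\rangle=e^{-\beta h(\Omega)+\Phi(\Omega)},\tag{3}$$

where $h(\Omega)$ is the classical energy. Then $\langle\hat s_l\rangle=(1+1/S)\,\mu(\Omega_l)$ [9]. For classical spins $\Phi=0$. For $\beta\le cS$, and any pair couplings and fields whose norms sum to at most $C$ at each site, a change of norm $\delta$ in one coupling matrix or field gives

$$|\Delta\Phi|\le C\delta\beta^2/S.\tag{4}$$

To see this, write each spin as a sum of $2S$ spins $1/2$. Then $|\Omega\rangle$ is a product state, and $\beta h$ is a sum of one- and two-body terms $b_X$ with $\|b\|:=\sup_p\sum_{X\ni p}\|b_X\|\le C\beta/S$. The expectation $Z(b)$ of $\exp(-\sum b_X)$ is the partition function of a gas of connected families of terms, with weights bounded by $\prod_X(e^{\|b_X\|}-1)$. This gas satisfies the Kotecký–Preiss condition [10] for all complex $b$ with $\|b\|$ below an absolute constant. In that region $Z\ne0$, and deleting all terms that contain one spin $p$ changes $\ln Z$ by at most 1. By Cauchy's estimate the derivative of $\ln Z$ with respect to any one term is bounded in a region half as large. By Schwarz's lemma, applied along the ray through $b$, it differs from its value at $b=0$ by at most $C\beta/S$. The values at $b=0$ give the derivative of $-\beta h(\Omega)$. Summing over the terms that make up one coupling proves Eq. (4).

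We now pass to the staggered variables $n_l=(-1)^l\Omega_l$. By the square symmetry,

$$\sum_{r\ne0}(-1)^rW(r)={\rm diag}\Big(\frac w2,\frac w2,-w\Big),\qquad w=-\sum_{r\neq0}\frac{(-1)^r}{|r|^3}.\tag{5}$$

Here $w>0$, since $|r|^{-3}$ is a positive mixture of Gaussians and $0<\sum_{p\in\mathbb Z}(-1)^pe^{-tp^2}<1$. Thus slowly varying configurations feel an anisotropy $\lambda=3w\kappa/2$. We shall compare $h$ locally with the reference energy

$$H_a=\tfrac12\sum_{\langle ll'\rangle}|n_l-n_{l'}|^2+\sum_la_l|n_l^\perp|^2,\qquad 0\le a_l\le\lambda,\tag{6}$$

where $n^\perp=(n^x,n^y)$. We write $H_\lambda$ when $a\equiv\lambda$. A boundary condition fixes all but finitely many spins and equals $\hat z$ far away. It is *admissible* if $n^z\ge0$ at every fixed site that has a free neighbor.

Let $k$ be a large number, $K=k^2$, and

$$u=\lceil k\lambda^{-1/2}\rceil,\qquad b=\lceil k^{1/5}\lambda^{-1/2}\rceil.\tag{7}$$

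We take $\kappa_0$ small depending on $k$. Then Eq. (2) gives $\beta\ge k^2\ln u$ and $\beta u^2/S\le C$. For $i\in\mathbb Z^2$ we use the cell $U_i=ui+[0,u)^2$ and the squares $Q_i=ui+[-u,u)^2$ and $\Delta_i=ui+[-2u,2u)^2$. Distances between sets are measured in the maximum norm.

Four facts about the reference model are needed. The first is a form of the Mermin–Wagner argument [11].

**(A)** *Let finitely many planar or spherical spins be free and be coupled only by isotropic bonds of strength at most $\beta$. Divide the fixed spins, whose values are arbitrary, into two groups, and let $\chi$ be a function equal to 0 on one group and 1 on the other. Then any rotation of one group changes $\ln Z$ by at most $5\beta\sum(\nabla\chi)^2$.*

Indeed, let $F(\theta)$ be $\ln Z$ after a rotation by $\theta$ about a given axis. Rotating the integration variables by $\theta\chi_l$ shows that $F''\ge-\beta\sum(\nabla\chi)^2$. Since $F$ is $2\pi$-periodic, expansion about its maximum bounds its oscillation by $\frac{\pi^2}2\beta\sum(\nabla\chi)^2$.

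The second fact is a variant of known correlation inequalities [3,12]. At each site let $\sigma_l\in[-1,1]$ have an even a priori law, put $\rho_l=(1-\sigma_l^2)^{1/2}$, and let $\phi_l$ be uniform on the circle or on $\{0,\pi\}$. We call a weight

$$\exp\Big\{\sum\gamma_{ll'}\sigma_l\sigma_{l'}+\sum\gamma_l\sigma_l+\sum\gamma'_{ll'}\rho_l\rho_{l'}\cos(\phi_l-\phi_{l'})+\sum\rho_l\,q_l(\phi_l)\Big\}\tag{8}$$

*ferromagnetic* if all $\gamma,\gamma'\ge0$ and each $q_l$ is a nonnegative combination of the functions $\cos p\phi$. Split each factor as

$$e^{\gamma\sigma\sigma'}=e^{-\gamma|\sigma\sigma'|}+\big(e^{\gamma\sigma\sigma'}-e^{-\gamma|\sigma\sigma'|}\big),$$

and call the bond closed or open according to the term chosen. Open bonds join equal signs. Given $t=|\sigma|$, they form a random-cluster configuration $\omega$, and in zero field the clusters carry independent fair signs [13].

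**(B1)** *The law of $(t,\omega)$ is positively associated.*

**(B2)** *It increases stochastically when a field $\gamma_l$ is raised or an a priori law is multiplied by an increasing function of $t_l$. It decreases when a coefficient of $q_l$ is raised. If all $q_l$ are multiples of $\cos\phi$, it increases when arbitrary phase shifts are inserted in them.*

**(B3)** *Covariances among the $\sigma_l$, and among the $\rho_l\cos\phi_l$, are nonnegative. Covariances between the two families are nonpositive.*

Given $t$, the signs and the angles are independent, and the density of $t$ is the product of their partition functions. By the Griffiths–Ginibre inequalities [14], the logarithm of each has nonnegative mixed derivatives in its amplitudes ($t$ or $\rho$) and couplings. Hence $t$ satisfies the FKG condition [13], and the changes of couplings in (B2) multiply its density by a monotone function. The same is true of phase shifts, because they can only lower the mean of each term in the angular energy [15]. The law of $\omega$ given $t$ is associated and increases with $t$ and the fields. This proves (B1) and (B2). For (B3), the conditional covariances given $t$ are nonnegative within each family and zero between them. The conditional mean of $\sigma_l$ increases with $t$, that of $\rho_l\cos\phi_l$ decreases, and FKG completes the proof.

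Infinite fields are included as limits. Unless stated otherwise we take $\sigma=n^z$, $n^y=\rho\cos\phi$ and $n^x=\rho\sin\phi$. Pinning spins to $\hat z$ then raises the law of $(t,\omega)$, and pinning them to $\hat y$ lowers it.

The third fact is the factorization inequality. Let $d$ be the distance to a finite set $I_0$. We call $\{0<d<5b\}$ the collar, denote its volume divided by $b^2$ by $\mathcal C$, and put $M=\{2b\le d\le3b\}$.

**(C)** *Let $a=0$ on $M$. Consider admissible boundary conditions consisting of a part $\eta$ on a subset of $I_0$ and a part $\xi$ on a subset of $\{d\ge5b\}$, with no fixed site adjacent to the collar. The subsets may vary. There are functions $F$ and $G$ such that the partition function of $H_a$ obeys*

$$|\ln Z_a(\xi,\eta)-F(\xi)-G(\eta)|\le C\beta\,\mathcal C.\tag{9}$$

The difficulty is that the transverse components of $\xi$ and $\eta$ are arbitrary and frustrate the system. We begin by cutting them off. Introduce bond variables for $n^x$ and for $n^y$. Let $\mathcal A$ be the event that no open $y$-path crosses either of the layers $0\le d\le b$ and $4b\le d\le5b$, and no open $x$-path crosses either of the layers $b\le d\le2b$ and $3b\le d\le4b$. We claim that $\mathcal A$ has probability at least $e^{-C\beta\mathcal C}$.

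Condition on $n^x$, put $r_l=[1-(n_l^x)^2]^{1/2}$, and write $n^y=r\sigma$ and $n^z=r\rho\cos\phi$ with $\phi\in\{0,\pi\}$. If all fixed spins had $n^y\ge0$, this system would be ferromagnetic, by admissibility. With mixed signs, the law of $(t,\omega)$ is the one for equal signs conditioned on a decreasing event, namely that no open path joins fixed sites of opposite sign. By (B1), this conditioning only favors the two $y$-cuts.

By (B2), their probability can only fall if we also pin $\sigma=1$ outside the interiors of the two layers and drop the anisotropy. For each layer it then equals $Z_{+-}/Z_{++}$, the ratio of the partition functions with opposite and equal pins on its two sides, an identity also used in Ref. [2]. This ratio is at least $e^{-C\beta\mathcal C}$ by (A), with $\chi$ linear in $d$. The same argument, conditional on $n^y$ and its bonds, gives the $x$-cuts and proves the claim.

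It therefore suffices to factorize the partition function restricted to $\mathcal A$. This has the form $\langle f,Pg\rangle$. Here $P$ is the partition function of $M$ as a function of the spins on the two rings $d=3b$ and $d=2b$, and $f$ and $g$ are the restricted partition functions of the outer and inner regions.

Consider the inner region. Let $\mathcal Y$ consist of $I_0$ and all sites joined to it by open $y$-bonds. Let $\mathcal X$ consist of $\{d\le b\}$ and all sites joined to it by open $x$-bonds. On $\mathcal A$, the set $\mathcal X$ contains $\mathcal Y$ and its neighbors and avoids the ring. Fix these sets, $n^x$ on $\mathcal X$, and $n^y$ on $\mathcal Y$. The remaining variables have a ferromagnetic weight with $\sigma$ along $z$, for the following reasons.

- On $\mathcal Y$ only the sign of $n^z$ remains, and the fixed spins exert nonnegative fields on it.
- On $\mathcal X\setminus\mathcal Y$ the spin lies on a circle in the $yz$ plane. Thus $\phi\in\{0,\pi\}$, and the radius is absorbed in the couplings.
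- The anisotropy and the closed $y$-bonds leaving $\mathcal Y$ only modify the a priori laws.
- A closed $x$-bond leaving $\mathcal X$ contributes a nonnegative multiple of $-\rho|\sin\phi|$. This is of the allowed form, up to a change of the a priori law, because
$$-|\sin\phi|=-\frac2\pi+\frac4\pi\sum_{p\ge1}\frac{\cos2p\phi}{4p^2-1}.$$

Hence $g$ is a positive mixture of partition functions of ferromagnetic systems, and so is $f$.

Take one component $f$ and one component $g$ of these mixtures. On the outer ring apply a field of strength $|p|$, along $\hat z$ if $p>0$ and along $\hat y$ if $p<0$. Do the same on the inner ring with a parameter $p'$. By (B3), $\partial_p\partial_{p'}\ln Z\ge0$. The integral of this derivative over $[0,\infty)^2$ therefore lies between zero and its integral over the whole plane. Infinite fields pin the rings, so that

$$0\le\ln\frac{\langle f,Pg\rangle\,P(\hat z,\hat z)}{(fP)(\hat z)\,(Pg)(\hat z)}\le\ln\frac{P(\hat z,\hat z)P(\hat y,\hat y)}{P(\hat z,\hat y)P(\hat y,\hat z)}\le C\beta\,\mathcal C.\tag{10}$$

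The last step is (A). The resulting bounds on $\langle f,Pg\rangle$ are bilinear in $f$ and $g$, so they hold for the mixtures as well. Since $(fP)(\hat z)$ depends only on $\xi$ and $(Pg)(\hat z)$ only on $\eta$, this proves (C).

The fourth fact is the cost of a domain wall. We omit the index of $U\subset Q\subset\Delta$. The *weight* of a set is $|Q|^{-1}\sum|n^z_l|$, summed over its sites in $Q$. Let $B$ be the set of sites of $U$ within distance $3b$ of the complement of $U$. Let $\nu^{\hat y}$ and $\nu^{\hat z}$ be the Gibbs measures of $H_a$ in $\Delta$ with all outside spins fixed to $\hat y$ and $\hat z$, respectively.

**(D1)** *If $a=\lambda1_Q$, the $\nu^{\hat y}$-probability that no open cluster in $\Delta$ has weight at least $7/8$ is at most $e^{-ck\beta}$.*

**(D2)** *If $a=\lambda1_{U\setminus B}$, then $\lambda\sum_{l\in B}\nu^{\hat y}(|n_l^\perp|^2)\le Ck^{4/5}$.*

We start on a torus of side $6u$ containing $\Delta$. Put

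$$\mathcal Q=\min_v\Big[\sum(\nabla v)^2+\lambda\sum(n^z-v)^2\Big],\qquad\mathcal E=\mathcal Q+\sum a_l|n_l^\perp|^2.$$

The minimizer satisfies $|v|\le1$. On an eigenvector of the lattice Laplacian $L$ with eigenvalue $\varepsilon$, the quadratic form $\mathcal Q$ has eigenvalue $\lambda\varepsilon/(\lambda+\varepsilon)$.

For the isotropic model, Gaussian domination [16] states that $\langle e^{(\psi,n^z)}\rangle_0\le e^{(\psi,L^{-1}\psi)/2\beta}$ whenever $\sum\psi=0$. Averaging over a Gaussian $\psi$ gives

$$\langle e^{\beta\mathcal Q/4}\rangle_0\le\prod_{\varepsilon\ne0}\Big(1-\frac{\lambda}{2(\lambda+\varepsilon)}\Big)^{-1/2}\le e^{Ck^2\ln u}\le e^{C\beta}.\tag{11}$$

It also gives $\sum|n_l-\bar n|^2\le Cu^2\ln u/\beta$ with probability at least $1/2$, where $\bar n$ is the mean spin. By rotation invariance we may require in addition that $|\bar n^\perp|^2\le1/\beta$, at the price of a factor $c/\beta$. Thus $\langle\exp(-\beta\sum a_l|n_l^\perp|^2)\rangle_0\ge e^{-C\beta}$. The torus measure $\nu^{\rm per}$ of $H_a$ therefore satisfies

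$$\nu^{\rm per}(\mathcal E\ge\zeta)\le e^{\beta(C-\zeta/4)}.\tag{12}$$

To return to the box, we use (B2): decreasing events are no more likely under $\nu^{\hat z}$ than under $\nu^{\rm per}$. Moreover, (A) applied to $\Delta\setminus Q$ gives $\nu^{\hat y}\le e^{C\beta}\nu^{\hat z}$ for every event that depends only on the spins in $Q$.

For (D1), let $\bar n_Q$ be the average of $n^z$ over $Q$. If all clusters have weight at most $\alpha$, with $\alpha\ge7/8$, they can be sorted into two classes of total weight at most $\alpha$ each. Under $\nu^{\hat y}$ or $\nu^{\rm per}$ the contributions of the two classes to $\bar n_Q$ are independent and symmetric, so $|\bar n_Q|\le\alpha$ with conditional probability at least $1/2$. The probability in (D1) is thus at most $2e^{C\beta}\nu^{\hat z}(|\bar n_Q|\le7/8)$.

Under $\nu^{\hat z}$, the event $|\bar n_Q|\le7/8$ implies that no cluster has weight above $15/16$, even when all outside sites are regarded as connected. This is a decreasing event. Passing to the torus and sorting the clusters again, we obtain the bound $4e^{C\beta}\nu^{\rm per}(|\bar n_Q|\le15/16)$.

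It remains to show that $|\bar n_Q|\le15/16$ forces $\mathcal E\ge ck$, a lattice version of the Modica–Mortola bound [17]. On $Q$ we have

$$(n^z-v)^2+|n^\perp|^2\ge\tfrac12(1-|v|)^2.$$

If $\mathcal E\le k$, the mean squares of $n^z-v$ and $1-|v|$ over $Q$ are at most $C/k$. Each of the sets $\{v\ge1/2\}$ and $\{v\le-1/2\}$ then fills at least one percent of $Q$.

For any site of the first set and any site of the second, $v$ traverses $[0,1/2]$ or $[-1/2,0]$ either on the column of the first or on the row of the second. Hence at least $cu$ parallel lines contain such a traversal. A shortest traversal, of $p$ steps, costs at least $1/(4p)+\lambda(p-1)/8\ge c\sqrt\lambda$. This gives $\mathcal E\ge cu\sqrt\lambda\ge ck$, and Eq. (12) proves (D1) for large $k$.

For (D2), all but $Cb^2$ sites $l\in B$ have a partner $l'\in U\setminus B$ at distance $3b$ on the same row or column. Then

$$1-|n^z_l|\le|n^z_l-v_l|+|v_l-v_{l'}|+|v_{l'}-n^z_{l'}|+|n^\perp_{l'}|,$$

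and the squares of the right-hand sides sum to at most $Cb^2\mathcal E$. Since $|n^\perp|^2\le2(1-|n^z|)$ and $|B|\le Cub$, the Schwarz inequality yields

$$\lambda\sum_B|n^\perp|^2\le Ck^{2/5}+Ck^{4/5}\sqrt{\mathcal E}.$$

The left side is a decreasing function of $t$ in $Q$. We transfer its tail from the torus to $\nu^{\hat y}$ as above and integrate Eq. (12). This proves (D2).

By (B2), both estimates remain true in any reference system with an admissible boundary condition and at least as large an anisotropy, provided the spins in and next to $\Delta$ are free or fixed to $\hat z$. One aligns the transverse boundary fields, releases the pins in $\Delta$, pins everything else to $\hat y$, and lowers $a$. For several disjoint, nonadjacent squares the same procedure multiplies the bounds (D1).

Now we return to the dipolar interaction. Put $V=\Phi-\beta(h-H_\lambda)$, so that $\mu$ has density proportional to $e^{-\beta H_\lambda+V}$. Let $N$ be a union of $j$ cells. Let its complement be divided into unions of cells $I$ and $O$, with $I$ at distance at least $u$ from $O$ and from the outside of $\Lambda$. Let $\mathcal G=\sum|\nabla n|^2$, summed over the bonds in $N$.

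**(E)** *Suppose $n'$ arises from $n$ by keeping the spins in $O$, translating the physical spins $\Omega_l$ of $I$ by $(\pm1,0)$, and choosing the remaining spins of $\Lambda$ arbitrarily. Then*

$$|V(n)-V(n')|\le C\beta\big\{j+\kappa k^2[\mathcal G(n)+\mathcal G(n')]\big\}.\tag{13}$$

Pairs inside $O$ or inside $I$ contribute equally to the two energies. For a pair with one site in each, $W$ changes by at most $C|r|^{-4}$. There are at most $C|r|\,|\partial I|$ such pairs with separation $r$, and $|\partial I|\le Cuj$, so these changes sum to at most $Cuj$. For a spin reversal the corresponding bound would contain the logarithm of the diameter of $I$.

The translation alters the region between $I$ and $O$ by at most $Cuj$ sites. Pairs joining a cell of $N$ to any other cell have $\sum|r|^{-3}\le Cju\ln u$. Up to an energy $C\kappa ju\ln u\le Cj$, we are thus left with pairs inside single cells of $N$. For these we write

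$$2n_lWn_{l'}=n_lWn_l+n_{l'}Wn_{l'}-(n_l-n_{l'})W(n_l-n_{l'}).$$

By Eq. (5), the first two terms give $\lambda\sum_N|n^\perp|^2$ plus a constant, again with an error $Cj$. In the last term, separations $|r|>k^2$ contribute at most $C\kappa u^2j/k^2\le Cj$. Separations $|r|\le k^2$ contribute at most $C\kappa k^2\mathcal G$, by the Schwarz inequality along lattice paths.

Finally, switch off all couplings to the sites between the kept and the translated regions, and adjust the couplings between these two regions. By Eq. (4), $\Phi$ changes by at most $C\beta^2u^2j/S\le C\beta j$. This proves (E).

The gradient energy is small with high probability. Given the spins outside $N$, the dipolar energy varies by at most $C\kappa|N|$ and $\Phi$ by at most $C\beta j$. Restricting the spins of $N$ to within $\beta^{-1/2}$ of $\hat z$ bounds the conditional exchange partition function below by $\exp[-C|N|(\ln\beta+\beta/u)]$. For small $\kappa_0$ it follows that

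$$\mu(\mathcal G>k^{-4}|N|)\le e^{-\beta|N|/4k^4}\le e^{-k\beta j}.\tag{14}$$

We can now carry out the Peierls argument, with a coarse graining of the type used in Ref. [18]. An index $i$ is *good with sign* $s=\pm$ if $\Delta_i$ contains a connected set of weight at least $7/8$ on which $sn^z>0$. Otherwise it is *bad*. If $i$ is good, the average of $sn^z$ over $Q_i$ is at least $3/4$. The connected sets of two neighboring good indices intersect, because each covers at least three quarters of the overlap of the two squares $Q$. Their signs therefore agree.

Suppose that all indices within distance 10 of $i$ are good with sign $s$. The sets belonging to the indices at distance 6 then contain a closed path that winds once around $U_i$. Hence a path with $sn^z<0$ cannot lead from the neighborhood of $U_i$ to a distance $10u$.

Thicken the set of bad indices by a distance 100. Let $\mathcal N$ be a connected component of the result, $j$ its size, $\Gamma$ its set of bad indices, and $N$ the union of its cells. Then $|\Gamma|\ge cj$. Each component of the complement of $\mathcal N$ has a boundary that is connected when diagonal steps are allowed [18]. All indices within distance 100 of this boundary are good, so the component carries a definite sign.

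A *contour* is the collection of $\mathcal N$, $\Gamma$ and these signs. If a given index is not good with sign $+$, it is contained in or surrounded by an outermost contour, whose exterior has sign $+$. There are at most $C^j$ such contours of size $j$.

Fix one of them. Let $O$ and $I$ be the unions of the cells in the components with sign $+$ and $-$, respectively. The set $I$ is at distance at least $90u$ from $O$ and from the outside of $\Lambda$. Let $\mathcal B$ be the event that this contour occurs and $\mathcal G\le k^{-4}|N|$.

Adjoin to $O$ all connected sets with $n^z<0$ that meet it or are adjacent to it, and then all neighbors of the result. Let $\xi$ be the configuration on this set and outside $\Lambda$. Define $\eta$ in the same way from $I$, with the signs reversed. Each explored set is determined by the spins on it. By the preceding remark on closed paths, it lies within $11u$ of $O$ or $I$. Let $\bar\eta$ be $\eta$ with $n^z$ reversed. Then $(\xi,\bar\eta)$ is admissible. We write $Z$ for partition functions of $H_\lambda$ and estimate the weight of $\mathcal B$ at fixed $(\xi,\eta)$ in three steps.

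The first step removes the wall. For given $|n^z|$, $n^\perp$ and $\omega$, the boundary condition $(\xi,\eta)$ allows no more sign configurations than $(\xi,\bar\eta)$. If $i$ is bad, $\Delta_i$ contains no open cluster of weight $7/8$ or more. Applying (D1) to at least $|\Gamma|/25$ disjoint, nonadjacent squares gives

$$Z(\xi,\eta;\ \Gamma\text{ bad})\le e^{-ck\beta j}Z(\xi,\bar\eta).\tag{15}$$

The second step, needed only if $I$ is nonempty, turns the reversal into a translation. Define

$$(\tau n)_{l+(1,0)}=(-n_l^x,-n_l^y,n_l^z).$$

This map is a symmetry of $H_\lambda$ and preserves admissibility. In terms of the physical spins, $\tau^{\pm1}\bar\eta$ is exactly the translate of the original $\eta$ by $(\pm1,0)$.

Let $I_0$ be the union of the cells within distance $30u$ of $I$, and let $a$ equal $\lambda$ except on $M$, where it vanishes. The collar lies in $N$, far from all fixed spins, and $\mathcal C\le Cju/b\le Ck^{4/5}j$. The set $M$ lies in the borders $B$ of at most $j$ cells. Jensen's inequality and (D2) therefore give

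$$Z\le Z_a\le e^{Ck^{4/5}\beta j}Z$$

for each of the four boundary conditions formed from $\xi$ or $\tau\xi$ and $\bar\eta$ or $\tau\bar\eta$. Combining this with Eq. (9) and the symmetry, we find

$$Z(\xi,\bar\eta)^2=Z(\xi,\bar\eta)\,Z(\tau\xi,\tau\bar\eta)\le e^{Ck^{4/5}\beta j}\,Z(\xi,\tau\bar\eta)\,Z(\xi,\tau^{-1}\bar\eta).\tag{16}$$

Thus at least one of the two translations costs no more than a factor $e^{Ck^{4/5}\beta j}$.

The third step restores $V$. For this we need the mean of $\mathcal G(n')$ in the reference ensemble with boundary condition $(\xi,\tau^{\pm1}\bar\eta)$. Take any $n\in\mathcal B$ that extends $(\xi,\eta)$. Replace $\eta$ by $\bar\eta$ and $n^z$ by $|n^z|$ at the free sites, which raises no bond energy. Then apply $\tau^{\pm1}$ inside $I_0$. The resulting configuration $n''$ extends the new boundary condition, and $\mathcal G(n'')\le\mathcal G(n)+C|N|/u$.

Let $H'\ge0$ be the part of $H_\lambda$ that involves free spins, and $Z'$ its partition function with normalized a priori measures. Positivity of relative entropy, followed by restriction of the free spins to within $\beta^{-1/2}$ of $n''$, gives

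$$\beta\langle H'\rangle\le-\ln Z'\le2\beta H'(n'')+C|N|\ln\beta.$$

The bonds between fixed spins have the same energy as in $n''$. Hence $\langle\mathcal G(n')\rangle\le Ck^{-4}|N|$, and Eq. (13) yields $V(n)\le\langle V(n')\rangle+C\beta j$ for every such $n$.

By Jensen's inequality and Eqs. (15) and (16), the true weight of $\mathcal B$ at fixed $(\xi,\eta)$ is now at most $e^{-\beta j(ck-Ck^{4/5})}$ times the sum of the true weights of all configurations extending $(\xi,\tau\bar\eta)$ or $(\xi,\tau^{-1}\bar\eta)$.

For either direction, the pair $(\xi,\eta)$ can be recovered from such a configuration by repeating the exploration from $O$ and from the translate of $I$. The map $\eta\mapsto\tau^{\pm1}\bar\eta$ preserves the a priori measure. We may therefore integrate over $(\xi,\eta)$ without double counting. Together with Eq. (14) this gives

$$\mu(\text{the contour occurs})\le2e^{-\beta j(ck-Ck^{4/5})}+e^{-k\beta j}\le3e^{-\beta j},\tag{17}$$

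once $k$ is fixed sufficiently large.

The sum over contours is less than $1/10$ when $\kappa_0$ is small. The mean of $n^z$ over any $Q_i$ is thus at least $\frac9{10}\cdot\frac34-\frac1{10}>\frac12$, uniformly in $\Lambda$. This proves the theorem.

The interaction is absolutely summable. The two Néel boundary conditions therefore give two distinct equilibrium states as $\Lambda\to\mathbb Z^2$. Since the boundary energy is $o(|\Lambda|)$, convexity also shows that the free energy has a cusp at zero staggered field. With $T_N$ defined as the supremum of the temperatures at which such order exists, we obtain

$$k_BT_N\ge\frac{2|J|S^2}{K\ln(1/\kappa)}\tag{18}$$

for classical spins, and for quantum spins with $S\ge K^2\kappa^{-1}\ln(1/\kappa)$.

The logarithm cannot be removed from the theorem. Let $R=\kappa^{-1/2}$, let the origin be farther than $R$ from the boundary, and put $\chi_l=[1-\ln(1+|l|)/\ln R]_+$. Apply Bogoliubov's inequality [1] to $\hat s^y_0$ and $\sum\chi_lS^x_l$. The double commutator with $h$ is bounded by $C[\sum(\nabla\chi)^2+\kappa\sum\chi_l^2]\le C/\ln R$, so that

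$$m_0^2\le\frac{C\beta}{\ln(1/\kappa)}.\tag{19}$$

This holds for every $S$, and for classical spins by passing to the limit. In the range of validity of Eq. (18), the highest temperature at which the staggered magnetization reaches $S/2$ is thus bounded above and below by constant multiples of $|J|S^2/\ln(1/\kappa)$.

We have not shown that the magnetization vanishes identically above this scale, nor have we proved the magnon gap of Ref. [5]. The constants are far from optimal. The quantum result needs large $S$ and does not extend to $T=0$. In particular it does not cover $\mathrm{K_2MnF_4}$, for which $S=5/2$, so no numerical comparison with experiment is implied.

In conclusion, the untruncated dipolar interaction orders the infinite square-lattice antiferromagnet, for classical and sufficiently large quantum spins, up to the temperature scale predicted by spin-wave theory.

---

[1] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966).

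[2] OpenAI, *Exponential decay in two-dimensional classical O(n) models*, preprint (2026); J. Ding, F. Huang and P. Yang, arXiv:2611.04908; R. Li, arXiv:2612.44513. For stability under small anisotropy see Y. R. Pei, arXiv:2611.01532. No result of these preprints is assumed here.

[3] V. A. Malyshev, Commun. Math. Phys. **40**, 75 (1975); H. Kunz, C.-E. Pfister and P.-A. Vuillermot, J. Phys. A **9**, 1673 (1976); J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978).

[4] J. Bricmont and J.-R. Fontaine, Commun. Math. Phys. **87**, 417 (1982).

[5] C. Pich and F. Schwabl, Phys. Rev. B **47**, 7957 (1993); cond-mat/9301033.

[6] C. Pich and F. Schwabl, Phys. Rev. B **49**, 413 (1994); V. Yu. Irkhin, A. A. Katanin and M. I. Katsnelson, Phys. Rev. B **60**, 1082 (1999).

[7] J. Fröhlich and T. Spencer, J. Stat. Phys. **24**, 617 (1981); A. Giuliani, arXiv:0803.3576.

[8] R. L. Dobrushin, Funct. Anal. Appl. **2**, 302 (1968).

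[9] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[10] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986). For product states see D. S. Wild and Á. M. Alhambra, arXiv:2210.11490; J. Sánchez-Segovia, J. T. Schneider and Á. M. Alhambra, arXiv:2504.20901.

[11] C.-E. Pfister, Commun. Math. Phys. **79**, 181 (1981).

[12] F. Dunlop, Commun. Math. Phys. **49**, 247 (1976); M. Campbell and L. Chayes, J. Phys. A **31**, L255 (1998).

[13] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971); C. J. Preston, *ibid.* **36**, 233 (1974); R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[14] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[15] A. Messager, S. Miracle-Solé and C.-E. Pfister, Commun. Math. Phys. **58**, 19 (1978).

[16] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[17] L. Modica and S. Mortola, Boll. Un. Mat. Ital. B **14**, 285 (1977).

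[18] A. Pisztora, Probab. Theory Relat. Fields **104**, 427 (1996); J.-D. Deuschel and A. Pisztora, *ibid.* **104**, 467 (1996).
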